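# The sharp van Est theorem for strict Lie 2-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angulo's van Est theorem compares the cohomology of a strict Lie 2-group $G\to H$ with that of its Lie 2-algebra in degrees $\le k$, when $G$ and $H$ are $k$-connected. We first construct the Lie 2-group complex in all degrees. We then prove a van Est isomorphism in every degree, assuming only that $G$ and $H$ have finitely many components. For connected groups we determine, for each representation, the exact range in which the van Est map is an isomorphism. When the fundamental groups are finite, we compute the map in all degrees.

## 1. Setting and results

Lie groups and representations are real and finite-dimensional. Group cochains are smooth and normalized.

Let $\mathcal G=(G\xrightarrow{i}H)$ be a crossed module of Lie groups, with right action $g^h$ and differential $\mu:\mathfrak g\to\mathfrak h$. Its nerve is a simplicial Lie group $\mathcal G_\bullet$ with $\mathcal G_0=H$, whose Lie algebra we denote by $\mathfrak g_\bullet$.

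A *2-representation* $\mathbb V$ is a map of $H$-modules $\phi:W\to V$ together with a smooth map $\rho_1:G\to\operatorname{Hom}(V,W)$. The element $i(g)$ must act as $1+\rho_1(g)\phi$ on $W$ and as $1+\phi\rho_1(g)$ on $V$, and
$$\rho_1(gg')=\rho_1(g)+i(g)\rho_1(g'),\qquad \rho_1(g^h)=h^{-1}\rho_1(g)h .$$
The group $\mathcal G_p$ acts on $G$, $W$ and $V$ through its $0$-th vertex.

Angulo's cochains of degree $n$ form the space $\bigoplus_{p+q+r=n}C^{p,q}_r$, where
$$C^{p,q}_r=C(\mathcal G_p^q\times G^r,W)\quad(r\ge1),\qquad C^{p,q}_0=C(\mathcal G_p^q,V).$$
They carry three differentials:

- the simplicial differential $\partial=\sum(-1)^jd_j^*$ in the $\mathcal G_p$-variables;
- the differential $\delta$ of the group $\mathcal G_p$ with values in $C^r(G,W)$, or in $V$ if $r=0$;
- the differential $\delta_{(1)}$ of the group $G$, with $(\delta_{(1)}f)(\vec\gamma;g)=\rho_1(g)f(\vec\gamma)$ if $r=0$.

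(For $r\ge1$ we have multiplied the cochains of [A1] by the action of $\gamma_1\cdots\gamma_q$, so that only left modules occur.) These differentials do not form a triple complex, and "difference maps" must be added to obtain a total differential $\nabla$. The Lie 2-algebra complex $C_\nabla(\mathfrak g_\bullet,\phi)$ is built in the same way from $\Lambda^q\mathfrak g_p^*\otimes\Lambda^r\mathfrak g^*$.

The classical van Est chain map is
$$\mathrm{ve}(c)(\xi_1,\dots,\xi_n)=\sum_{\sigma\in S_n}\operatorname{sgn}\sigma\;\partial_{t_1}\cdots\partial_{t_n}\big|_{0}\,c(e^{t_1\xi_{\sigma1}},\dots,e^{t_n\xi_{\sigma n}}).$$
Angulo's map $\Phi$ applies it separately to the $\mathcal G_p$-variables and to the $G$-variables. Consider the statement

> **VE($k$):** $\Phi:H^n_\nabla(\mathcal G,\phi)\to H^n_\nabla(\mathfrak g_\bullet,\phi)$ is bijective for $n\le k$ and injective for $n=k+1$.

### Previous results

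The main theorem of Angulo's thesis [A1, §4.3] asserts VE($k$) when $G$ and $H$ are $k$-connected. The general difference maps are not constructed there. The later paper [A2] constructs the group complex up to degree 5 and leaves its extension to all degrees open. Accordingly, [A3] proves VE(2) for 2-connected groups, and proves VE($k$) for $k$-connected groups on the condition that $\Phi$ is a map of complexes in the required range [A3, Theorem 4.1].

Angulo and Cueca [AC] prove a van Est theorem for differential forms on strict Lie 2-groups. Cabrera and del Hoyo [CH, Theorem 4.3.4] prove an isomorphism in degrees $\le k$ for $k$-connected higher Lie groupoids, and Nuiten [N] has a version for derived stacks. All of these are sufficient conditions based on connectivity. A 3-connected Lie group is contractible, so Angulo's theorem says nothing above degree 3 unless $G$ and $H$ are contractible.

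### New results

**Theorem A (the complex in all degrees).** There are explicit natural maps $\Delta_{a,b}:C^{p,q}_r\to C^{p+a,q+b}_{r+1-a-b}$, for $a,b\ge1$, such that
$$\nabla=\partial+(-1)^p\big(\delta_{(1)}+(-1)^r\delta\big)+\sum_{a,b\ge1}\Delta_{a,b}$$
satisfies $\nabla^2=0$, and $\Phi$ is a chain map in all degrees.

Here the summands of the Lie 2-algebra complex are rescaled by the signs given in §3. Up to such signs, our group complex is Angulo's when $W=0$, and for every $W$ it has his cocycles and coboundaries in degrees $\le2$. In particular, $H^2_\nabla$ classifies the same extensions. We do not claim termwise agreement with the further maps in the appendix of [A2].

**Theorem B (no connectivity hypothesis).** Suppose $G$ and $H$ have finitely many components. Then $\mathcal G$ has a crossed submodule $\mathcal K=(L\to K)$ with $L\subset G$ and $K\subset H$ maximal compact. For all $n$,
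$$H^n_\nabla(\mathcal G,\phi)\cong H^n_\nabla(\mathfrak g_\bullet,\mathcal K;\phi).$$
The right side is the cohomology of the $\mathcal K$-basic subcomplex of $C_\nabla(\mathfrak g_\bullet,\phi)$, defined in §4, and $\Phi$ corresponds to the inclusion of this subcomplex. In particular, each $H^n_\nabla(\mathcal G,\phi)$ is finite-dimensional.

In §2 we define a companion cohomology $\widehat H^*=\widehat H^*(\mathcal G,\phi)$. It vanishes below degree $-1$ and fits into an exact sequence
$$\cdots\to H^n(H,W)\to H^n_\nabla(\mathcal G,\phi)\to\widehat H^n\to H^{n+1}(H,W)\to\cdots .$$
For connected $G$ and $H$, let $P_{\rm cok}$, $P_{\rm im}$ and $P_{\ker}$ be the graded duals of the cokernel, image and kernel of
$$i_*:\pi_*(G)\otimes\mathbb R\to\pi_*(H)\otimes\mathbb R .$$
We will see that $P_{\ker}$ is concentrated in degree 1. Let $U$ be the same space placed in degree 2, and put
$$\Omega^*=\big(H^*_\nabla(\mathcal G,\phi)\otimes P_{\rm cok}\big)\oplus\big(H^*(H,W)\otimes P_{\rm im}\big)\oplus\big(\widehat H^*\otimes U\big),\qquad N=\inf\{n:\Omega^n\ne0\}.$$

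**Theorem C (the exact range).** Let $G$ and $H$ be connected. For every 2-representation,
$$\mathrm{VE}(k)\ \text{ holds if and only if }\ k<N .$$
If $N<\infty$, there is an exact sequence
$$0\to H^N_\nabla(\mathcal G,\phi)\xrightarrow{\Phi}H^N_\nabla(\mathfrak g_\bullet,\phi)\to\Omega^N\to H^{N+1}_\nabla(\mathcal G,\phi)\xrightarrow{\Phi}H^{N+1}_\nabla(\mathfrak g_\bullet,\phi).$$
In particular, VE($k$) holds for all 2-representations if and only if $\pi_j(G)\otimes\mathbb R=\pi_j(H)\otimes\mathbb R=0$ for $1\le j\le k$.

Angulo's theorem is the implication "$k$-connected $\Rightarrow N>k$". The example in §5 shows that $N$ takes arbitrarily large finite values for a single 2-group that is not 3-connected.

**Theorem D (the map in all degrees).** Let $G$ and $H$ be connected with finite fundamental groups. Choose a Levi subalgebra $\mathfrak s\supset\mathfrak k$ of $\mathfrak h$. Write it as a sum of ideals $\mathfrak s=\mathfrak a\oplus\mathfrak b$, where $\mathfrak a=\mathfrak s\cap\mu(\mathfrak g)$. There is a graded space $X$, defined in §6, such that, with $Y=H^*(\mathfrak h,\mathfrak s;W)$,
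$$\begin{aligned}H^*_\nabla(\mathcal G,\phi)&\cong H^*(\mathfrak b,\mathfrak b\cap\mathfrak k)\otimes\big(X\oplus Y\otimes H^{>0}(\mathfrak a,\mathfrak a\cap\mathfrak k)\big),\\ H^*_\nabla(\mathfrak g_\bullet,\phi)&\cong H^*(\mathfrak b)\otimes\big(X\oplus Y\otimes H^{>0}(\mathfrak a)\big).\end{aligned}$$
The map $\Phi$ is the identity on $X$ and $Y$ and the natural map on the other factors. Consequently, $\Phi$ is injective in all degrees for all 2-representations if and only if $H^*(\mathfrak s,\mathfrak k)\to H^*(\mathfrak s)$ is injective. This holds, for example, when $\mathfrak s$ is compact.

The main idea is to replace Angulo's three-dimensional grid by an honest double complex that is functorial in the cochain model used for each $\mathcal G_p$. This lets us apply three classical tools: the van Est double complex [vE, HM], the Cartan–Chevalley–Koszul model [GHV, GKM], and the Hochschild–Serre factorization [HS].

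## 2. A functorial double complex

Write the elements of $\mathcal G_1$ as $hx$, with $h\in H$ and $x\in G$, so that $d_0(hx)=h$ and $d_1(hx)=h\,i(x)$. In general,
$$\mathcal G_{p+1}=G\rtimes\mathcal G_p,$$
where $G=\ker d_0$ and $\mathcal G_p$ is embedded by $s_0$. The faces $d_j:\mathcal G_{p+2}\to\mathcal G_{p+1}$ with $j\ge1$ restrict to the identity of $G$.

The group $\mathcal G_1$ acts on $\mathbb V_1=W\oplus V$ by
$$hx\cdot(w,v)=\big(h\,i(x)w+h\rho_1(x)v,\;hv\big).$$
We let $\mathcal G_{p+1}$ act on $\mathbb V_1$ through the edge $01$. The axioms of a 2-representation give the following equivariance properties.

- The maps $s(w,v)=v$, $t(w,v)=v+\phi w$ and $u(v)=(0,v)$ are equivariant along $d_0$, $d_1$ and $s_0$ respectively.
- The maps $j_0(w)=(w,0)$ and $j_1(w)=(-w,\phi w)$ are equivariant along $d_1$ and $d_0$ respectively.
- The division map $\kappa\big((w,v),(w',v)\big)=(w-w',v+\phi w')$ satisfies $\kappa(d_1\gamma\cdot a,\,d_0\gamma\cdot b)=d_2\gamma\cdot\kappa(a,b)$ for $\gamma\in\mathcal G_2$.

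**Definition.** A *cochain theory* $F$ consists of a cosimplicial graded vector space $A_\bullet$ and, for each $p$ and each $\mathcal G_p$-module $M$, a nonnegatively graded complex $(F_p(M),d)$ whose underlying space is a graded subspace of $A_p\otimes M$. We require:

1. Module maps $M\to M'$ and simplicial operators $\theta:\mathcal G_{p'}\to\mathcal G_p$, acting on the respective tensor factors, induce chain maps $F_p(M)\to F_p(M')$ and $F_p(M)\to F_{p'}(\theta^*M)$.
2. Each functor $F_p$ is exact.

A *morphism* of theories is a family of chain maps commuting with the maps in (1). It need not come from a map of the spaces $A_\bullet$.

The basic theories are $\mathrm{Gp}_p(M)=C^*(\mathcal G_p,M)$ and $\mathrm{CE}_p(M)=C^*(\mathfrak g_p,M)$. The map $\mathrm{ve}:\mathrm{Gp}\to\mathrm{CE}$ is a morphism.

Put $D^{-1}_F=F_0(W)$ and, for $p\ge0$,
$$D^p_F=\{(c,f)\in F_{p+1}(\mathbb V_1)\oplus F_p(V):\ sc=d_0^*f,\ \ s_0^*c=uf\}.$$
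These are complexes under $d$. We have $c=(w,d_0^*f)$ for some $w\in A_{p+1}\otimes W$ with $s_0^*w=0$, and we use $(w,f)$ as coordinates. For $p=-1$ we put $f=0$. Define
$$\partial_D(w,f)=(-\partial w,\ \partial f+\phi w).\tag{1}$$

**Lemma 1.**

(a) $(D^{\bullet}_F,d,\partial_D)$ is a double complex, functorial in $F$ and in $\mathbb V$.

(b) Each column $D^p_F$ is exact in $F$ and in $\mathbb V$, and takes quasi-isomorphisms of theories to quasi-isomorphisms.

(c) If $\phi$ is invertible, the rows $D_F^{-1}\to D_F^0\to\cdots$ are exact.

*Proof.* (a) Clearly $\partial_D^2=0$. Also $s_0^*\partial w=\sum_{j\ge2}(-1)^jd_{j-1}^*s_0^*w=0$.

For $p\ge0$, the identity $d_1^*d_0^*f=d_0^*d_0^*f$ and exactness show that $(d_1^*c,d_0^*c)$ lies in $F_{p+2}$ of the domain of $\kappa$. In terms of $(c,f)$, formula (1) reads
$$\partial_D(c,f)=\big(\kappa(d_1^*c,d_0^*c),\,tc\big)+\sum_{j\ge1}(-1)^j\big(d_{j+1}^*c,\,d_j^*f\big).$$
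For $p=-1$ it reads $w\mapsto(j_0d_1^*w+j_1d_0^*w,\ \phi w)$. These expressions use only module maps and simplicial operators. Hence $\partial_D$ maps $D^p_F$ to $D^{p+1}_F$, and commutes with $d$ and with morphisms of theories.

(b) The case $p=-1$ is clear. For $p\ge0$ there is a natural exact sequence
$$0\to\ker\big(s_0^*:F_{p+1}(W)\to F_p(W)\big)\to D^p_F\to F_p(V)\to0 .$$
For surjectivity, lift $d_0^*f$ to $(w,d_0^*f)\in F_{p+1}(\mathbb V_1)$. Then $s_0^*w\in F_p(W)$, and we may replace $w$ by $w-d_1^*s_0^*w$. The left term is a natural direct summand of $F_{p+1}(W)$, because $s_0^*d_1^*=1$. The assertions follow.

(c) Identify $W$ with $V$. The map $(c,f)\mapsto a=tc$ identifies $D^p_F$ with $F_{p+1}(V)$: the pair is recovered from $f=s_0^*a$ and $(tc,sc)=(a,d_0^*f)$. Under this identification $\partial_D=\sum_{j\ge0}(-1)^jd_{j+1}^*$, also for $p=-1$. The map $s_0^*$ is a contracting homotopy. ∎

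Let $\widehat D_F$ be the total complex, with differential $\partial_D+(-1)^pd$. Let $D_F$ be the subcomplex with $p\ge0$. Then
$$0\to D_F\to\widehat D_F\to F_0(W)[1]\to0\tag{2}$$
is exact. We define $\widehat H^*(\mathcal G,\phi)=H^*(\widehat D_{\rm Gp})$.

For a cosimplicial vector space $T$, let $F\otimes T$ be the theory $F_p(M)\otimes T_p$.

**Lemma 2 (Künneth formula).** There are isomorphisms of graded spaces $H(\widehat D_{F\otimes T})\cong H(\widehat D_F)\otimes H(T)$ and
$$H(D_{F\otimes T})\cong\big(H(D_F)\otimes H^0T\big)\oplus\big(H(F_0W)\otimes T_0/H^0T\big)\oplus\big(H(\widehat D_F)\otimes H^{>0}T\big).$$

*Proof.* Let $NT$ be the normalized complex. The Alexander–Whitney product defines
$$(w,f)\cup\tau=(w\cup\tau,\ f\cup\tau),\qquad\tau\in NT,$$
where $w$ and $f$ are evaluated on front faces and $\tau$ on back faces. For $p\ge0$ the result lies in $\widehat D_{F\otimes T}$ because front faces preserve the edge $01$. For $p=-1$ it does so because $\tau$ is normalized. The product commutes with $d$, and by (1) it satisfies the Leibniz rule for $\partial_D$.

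We claim that it is a quasi-isomorphism on each row. For $W=0$ this is the Eilenberg–Zilber theorem. For invertible $\phi$, both sides have exact rows by Lemma 1(c). Both sides are exact in $\mathbb V$. The general case therefore follows from the filtration
$$(\ker\phi\to0)\subset(W\to\phi W)\subset\mathbb V$$
and the exact sequence $0\to(0\to M)\to(M=M)\to(M\to0)\to0$, where $M=\ker\phi$ and $\rho_1=0$. This proves the first isomorphism.

Let $\beta:H(\widehat D_F)\to H(F_0W)[1]$ be the map given by (2). The corresponding map for $F\otimes T$ is $\beta\otimes(H^0T\hookrightarrow T_0)$ on $H(\widehat D_F)\otimes H^0T$, and is zero on $H(\widehat D_F)\otimes H^{>0}T$. The long exact sequence of (2) gives the second isomorphism. ∎

## 3. Proof of Theorem A

### The Lie algebra side

Use $\mathfrak g_{p+1}=\mathfrak g\oplus s_0\mathfrak g_p$ and put $\omega(\Xi;Z)=w(Z,s_0\Xi)$. This identifies $D^p_{\rm CE}$ with $\bigoplus_{q,r}C^{p,q}_r(\mathfrak g_\bullet,\phi)$, and $d$ with $\delta_{(1)}+(-1)^r\delta$.

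Write each $\xi_a\in\mathfrak g_{p+1}$ as $x_a+s_0d_0\xi_a$ with $x_a\in\mathfrak g$. Expanding $d_1^*w$ and $\phi w$ multilinearly gives, on $C^{p,q}_r$,
$$\partial_D=\partial+\sum_{k=1}^r(-1)^{\binom r2-\binom{r-k}2}\Delta_k,$$
$$\Delta_k\omega(\Xi;Z)=\sum_{0\le a_1<\dots<a_k}(-1)^{a_1+\dots+a_k}\,\omega\big(d_0\Xi(a_1,\dots,a_k);x_{a_1},\dots,x_{a_k},Z\big).$$
Here $\Xi(a_1,\dots,a_k)$ omits the indicated entries, and $\phi$ is applied when $k=r$.

Multiplying $C^{p,q}_r$ by $(-1)^{\binom r2+\binom{q+r}2}$ turns the total differential into
$$\partial+(-1)^{p+q}(\delta+\delta_{(1)})+\textstyle\sum_k\Delta_k .$$
This is exactly the differential of [A3, §2]. We use this identification $D_{\rm CE}=C_\nabla(\mathfrak g_\bullet,\phi)$ throughout.

### Contracting the group columns

We use the Eilenberg–Zilber contraction [EM; GR]. For simplicial sets $S$ and $S'$, the Alexander–Whitney map, the shuffle map and the Eilenberg–Mac Lane homotopy form a natural strong deformation retraction of normalized chains $N(S\times S')$ onto $NS\otimes NS'$. By the explicit formula recorded in [GR], the homotopy sends a simplex with vertices $(a_l,b_l)_{0\le l\le n}$ to a signed sum of simplices
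$$(a_0,b_0),\dots,(a_j,b_j),(a_j,b_k),\dots,(a_k,b_n),\qquad0\le j<k\le n.\tag{3}$$
The final stretch runs along a monotone lattice path of indices from $(j,k)$ to $(k,n)$.

Put $\Gamma=\mathcal G_p$ and $\Pi=G\rtimes\Gamma$. Let $E\Pi$ be the simplicial set $n\mapsto\Pi^{n+1}$. The bijection $\Pi\cong\Pi/\Gamma\times\Pi/G$ gives a $\Pi$-equivariant identification $E\Pi=EG\times E\Gamma$. Taking smooth equivariant $W$-valued cochains, we obtain chain maps
$$\iota:\bigoplus_{q,r}C(\Gamma^q\times G^r,W)\rightleftarrows C^*(\Pi,W):\pi$$
and a homotopy $\eta$ satisfying
$$\pi\iota=1,\qquad1-\iota\pi=d\eta+\eta d,\qquad\eta\iota=0,\quad\pi\eta=0,\quad\eta^2=0 .$$
The differential on the left is $\delta_{(1)}+(-1)^r\delta$.

For $y_l=\gamma_lx_l$, with $\gamma_l\in\Gamma$ and $x_l\in G$,
$$\iota\omega(y_1,\dots,y_{r+q})=\gamma_1\cdots\gamma_r\cdot\omega\big(\gamma_{r+1},\dots,\gamma_{r+q};\,x_1^{\gamma_2\cdots\gamma_r},\dots,x_{r-1}^{\gamma_r},x_r\big).\tag{4}$$
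The value $\pi w(\vec\gamma;\vec g)$ is the signed sum of the values of $w$ on the shuffles of $\vec g$ with $\vec\gamma$, each $g$ being conjugated by the $\gamma$'s that precede it.

By naturality for $1\rtimes\Gamma\subset\Pi$, the contraction restricts to one between $\ker s_0^*$ and the summands with $r\ge1$. Now $D^p_{\rm Gp}=\ker s_0^*\oplus C^*(\Gamma,V)$ as a graded space. Formula (4) with $r=1$ shows that
$$d(w,f)=(dw+\iota\delta_{(1)}f,\ \delta f).$$
Extend $\iota$ and $\pi$ by the identity, and $\eta$ by zero, on the $f$-summand. Since $\pi\iota=1$ and $\eta\iota=0$, this is a contraction of $D^p_{\rm Gp}$ onto $\big(\bigoplus_{q,r}C^{p,q}_r,\ \delta_{(1)}+(-1)^r\delta\big)$.

Put $\bar\eta=(-1)^p\eta$ on the $p$-th column. The operator $\bar\eta\partial_D$ raises $p$ and preserves total degree, so it is locally nilpotent. The perturbation lemma [C] now says that
$$\boxed{\ \nabla=(-1)^p\big(\delta_{(1)}+(-1)^r\delta\big)+\sum_{a\ge1}\pi\,\partial_D\,(-\bar\eta\,\partial_D)^{a-1}\iota\ }\tag{5}$$
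squares to zero, and that
$$\iota_\infty=\sum_{a\ge0}(-\bar\eta\partial_D)^a\iota:\ C_\nabla(\mathcal G,\phi)\to D_{\rm Gp}$$
is a quasi-isomorphism.

### The shape of $\nabla$

The $a$-th term of (5) raises $p$ by $a$. On the summands with $r=0$, the sum over $a$ is just $\partial$. For $r\ge1$ we must show that every component of this sum other than $\partial$ strictly raises $q$.

Let $I^q$ consist of the cochains on $\Pi$ that vanish whenever fewer than $q$ arguments lie outside $G$. Let $J^q\subset I^q$ consist of those that also vanish when exactly $q$ arguments lie outside $G$, unless these are the last $q$ arguments. Formula (4) gives $\iota C^{p,q}_r\subset J^q$. The maps $d_j^*$ with $j\ge1$ preserve $I^q$ and $J^q$.

The term $d_0^*w$ lies in the image under $\iota$ of the $W$-valued summand with $r=0$. It is therefore killed by $\eta$, and contributes nothing to the components of $\pi$ with $r\ge1$.

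Next we check that
$$\eta I^q\subset I^q,\qquad\eta J^q\subset I^{q+1}.\tag{6}$$
An argument lies outside $G$ exactly when the $b$-coordinate changes at the corresponding step. Passing to a simplex (3) does not increase the number of changes, which gives the first inclusion.

For the second, suppose the original simplex has at most $q$ changes, and that $w\in J^q$ is nonzero on a simplex (3). The changes in (3) then occur at precisely the last $q$ steps. Since $j<k$, the final stretch contains a step with constant $b$-coordinate. The earlier step $(a_j,b_j)\to(a_j,b_k)$ must therefore have $b_j=b_k$. Thus (3) is degenerate, contradicting the normalization of $w$.

The shuffle formula shows that $\pi I^{q+1}$ has only components of $\Gamma$-degree at least $q+1$. Also, a nonzero element of $I^{q+1}$ has degree at least $q+1$, which handles the component $\phi w$. By (6), all terms of (5) with $a\ge2$ strictly raise $q$.

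For $a=1$, the component $\phi\iota\omega$ raises $q$ by $r$. The cochain $\pi d_{j+1}^*\iota\omega$ has no component of $\Gamma$-degree less than $q$. In degree $q$ only the trivial shuffle contributes, and (4) gives $\omega(d_j\vec\gamma;\vec g)$. These contributions sum to $\partial\omega$, as required.

### The van Est map

A normalized $n$-cochain is $O(|y_1|\cdots|y_n|)$ near the identity. By (3), the $(n-1)$-cochain $\eta w$ also vanishes to order $n$ there. Since $\mathrm{ve}(\eta w)$ depends only on its $(n-1)$-jet, we have $\mathrm{ve}\circ\eta=0$.

Now evaluate (4) on arguments that each lie in $G$ or in $\Gamma$. The result vanishes unless the first $r$ lie in $G$ and the last $q$ lie in $\Gamma$, and in that case it is $\omega(\vec\gamma;\vec g)$. Hence $\mathrm{ve}\circ\iota=\Phi$, and so
$$\Phi=\mathrm{ve}\circ\iota_\infty\tag{7}$$
is a chain map. This proves Theorem A. ∎

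**Comparison in low degrees.** The components $\Delta_{1,r}=\phi\iota$ on $C^{p,q}_r$ are the maps $\Delta^p_r$ of [A1]. On cochains of degree at most 2 there are only two further difference maps, both defined on $C^{0,0}_2$. Using $\eta w(\gamma x)=-w(\gamma,x)$ for 2-cochains $w$, we find
$$\Delta_{2,1}\omega(x_0,x_1;h)=-h\phi\,\omega(x_1,x_0),\qquad\Delta_{1,1}\omega(hx;g)=h\big(\omega(g^h,x)-\omega(x,g^{hi(x)})\big).$$
The first is $-\Delta_2^q$ in the notation of [A1]. The second differs from Angulo's map by $h\,i(x)\cdot(\delta_{(1)}\omega)(x^{-1},x,g^{hi(x)})$. This difference vanishes when $\delta_{(1)}\omega=0$, which is one of the cocycle equations in both complexes. Multiplying $C^{p,q}_r$ by $(-1)^{\binom p2}$ gives the signs of [A2]. Thus the cocycles and coboundaries agree in degrees $\le2$.

## 4. Proof of Theorem B

We use the Cartan–Iwasawa–Malcev theorem [H, XV.3.1]. In a Lie group with finitely many components, every compact subgroup lies in a maximal compact subgroup, and the quotient by a maximal compact subgroup is diffeomorphic to a Euclidean space.

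Choose a maximal compact subgroup $K\subset H$, and then a maximal compact subgroup of $G\rtimes K$ containing $K$. The latter has the form $L\rtimes K$, where $L\subset G$ is compact and $K$-stable. The quotient $G/L$ is Euclidean, so $L$ is maximal compact in $G$. The compact group $i(L)K$ contains $K$, so $i(L)\subset K$.

Thus $\mathcal K=(L\to K)$ is a crossed submodule. Let $K_\bullet$ be its nerve. The map $\mathcal G_{p+1}/K_{p+1}\to\mathcal G_p/K_p$ is a fibre bundle with fibre $G/L$. By induction, every $\mathcal G_p/K_p$ is Euclidean.

Let $\mathrm{Rel}_p(M)=C^*(\mathfrak g_p,K_p;M)$ be the complex of $K_p$-invariant cochains annihilated by contraction with $\mathfrak k_p$. This is a cochain theory, since $K_p$ is compact. The *$\mathcal K$-basic subcomplex* is
$$C_\nabla(\mathfrak g_\bullet,\mathcal K;\phi):=D_{\rm Rel}\subset D_{\rm CE}.$$

Fix $p$ and write $\Gamma=\mathcal G_p$. Let $\Gamma\times\Gamma$ act on $\mathcal M=C^\infty(\Gamma,M)$ by $((a,b)\psi)(y)=a\,\psi(a^{-1}yb)$. Define
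$$E_p(M)=\operatorname{Tot}\,C^*\big(\Gamma,\ C^*(\mathfrak g_p,K_p;\mathcal M)\big).$$
The outer complex uses the first action and the inner complex uses the second. The inner complex is the $M$-valued de Rham complex of $\Gamma/K_p$, and $E$ is a cochain theory.

Embed $M$ in $\mathcal M$ in two ways: as the constant functions, and as the functions $y\mapsto ym$. The latter are the invariants of the first action. We obtain morphisms
$$\mathrm{Gp}\xrightarrow{\ \alpha\ }E\xleftarrow{\ \alpha'\ }\mathrm{Rel}.$$
The map $\alpha$ is a quasi-isomorphism by the Poincaré lemma with parameters. For $\alpha'$, averaging over $K_p$ exhibits each term of the inner complex as a direct summand of $\Lambda^j(\mathfrak g_p/\mathfrak k_p)^*\otimes\mathcal M$. This $\Gamma$-module is coinduced, so it has no higher smooth cohomology. Hence $\alpha'$ is a quasi-isomorphism too.

Define $\Psi:E\to\mathrm{CE}$ in three steps:

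1. Apply $\mathrm{ve}$ to the outer variables, landing in $C^*(\mathfrak g_p\oplus\mathfrak g_p,\mathcal M)$.
2. Restrict to the diagonal subalgebra.
3. Evaluate at $1\in\Gamma$.

Evaluation at $1$ is equivariant for the diagonal action, so $\Psi$ is a morphism of theories. By construction, $\Psi\alpha=\mathrm{ve}$ and $\Psi\alpha'$ is the inclusion. Applying Lemma 1 and (7) proves Theorem B. ∎

The same argument gives $H(\widehat D_{\rm Rel})\cong\widehat H^*$ and $H(\mathrm{Rel}_0W)\cong H^*(H,W)$.

## 5. Proof of Theorem C

Now $G$ and $H$ are connected. Hence $L$, $K$ and all the $K_p$ are connected.

### Step 1: the compact crossed module

Put $\mathfrak u=\ker(\mu|_{\mathfrak l})$ and $\mathfrak n=\mu(\mathfrak l)$. Choose an ideal $\mathfrak c$ with $\mathfrak k=\mathfrak n\oplus\mathfrak c$.

By the Peiffer identity, $\mathfrak u$ is central in $\mathfrak l$. The connected group $K$ acts trivially on the central torus of $L$, and hence on $\mathfrak u$. A $K$-invariant complement of $\mathfrak u$ in $\mathfrak l$ is an ideal, and $\mu$ maps it isomorphically onto $\mathfrak n$. Therefore
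$$(\mathfrak l\to\mathfrak k)\cong(0\to\mathfrak c)\times(\mathfrak n=\mathfrak n)\times(\mathfrak u\to0),\qquad\mathfrak k_p=\mathfrak c\oplus\mathfrak n^{p+1}\oplus\mathfrak u^p.$$

For a compact connected Lie group, the invariant polynomials on its Lie algebra form a polynomial algebra. Its space of indecomposables, with polynomial degree $e$ placed in degree $2e-1$, is naturally dual to $\pi_*\otimes\mathbb R$. These are classical theorems of Hopf, Chevalley, Cartan and Serre; see [GHV] for the transgression.

Choose homogeneous generating spaces $Q_{\mathfrak c}$ and $Q_{\mathfrak n}$ for the invariant polynomials on $\mathfrak c$ and $\mathfrak n$. Then
$$Q_p=Q_{\mathfrak c}\oplus Q_{\mathfrak n}^{\oplus(p+1)}\oplus(\mathfrak u^p)^*$$
is a *cosimplicial* space of free generators of $S(\mathfrak k_p^*)^{K_p}$. Let $P_p$, $P_{\mathfrak c}$ and $P_{\mathfrak n}$ denote these generating spaces with the odd grading just described. Since $L\simeq G$ and $K\simeq H$,
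$$P_{\rm cok}\cong P_{\mathfrak c},\qquad P_{\rm im}\cong P_{\mathfrak n},\qquad P_{\ker}\cong\mathfrak u^*.$$

We have $\Lambda P_p=\Lambda P_{\mathfrak c}\otimes(\Lambda P_{\mathfrak n})^{\otimes(p+1)}\otimes\Lambda(\mathfrak u^p)^*$. The three cosimplicial factors are as follows.

- The first is constant.
- The second has cohomology $\mathbb R$ in degree 0. A contraction is given by applying the augmentation to the first tensor factor.
- The third has cohomology $S(\mathfrak u^*)$, with $S^l$ in cosimplicial degree $l$ and exterior degree $l$. Indeed, Eilenberg–Zilber reduces this to $\dim\mathfrak u=1$. In that case the normalized complex is spanned by the monomials $e_1\cdots e_l$ and has zero differential.

Using total degrees, we obtain
$$H(\Lambda P_\bullet)=\Lambda P_{\rm cok}\otimes S(U),\qquad H^0(\Lambda P_\bullet)=\Lambda P_{\rm cok},\qquad\Lambda P_0=\Lambda P_{\rm cok}\otimes\Lambda P_{\rm im},\tag{8}$$
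where $H^0$ refers to cosimplicial degree 0.

### Step 2: a Koszul model

Consider the Cartan model
$$\mathrm{Car}_p(M)=\big(S\mathfrak k_p^*\otimes C^*(\mathfrak g_p,M)\big)^{K_p}.$$
Here $\mathfrak k_p^*$ has degree 2. The differential is $d-\sum_a\varepsilon^a\,\mathrm i_{e_a}$, where $e_a$ and $\varepsilon^a$ are dual bases and $\mathrm i$ denotes contraction. Let
$$Z_p(M)=\Lambda P_p\otimes\mathrm{Car}_p(M),$$
with the additional Koszul differential that sends each element of $P_p$ to the corresponding element of $Q_p$. By Step 1, $Z$ is a cochain theory, as is $\mathrm{Car}$.

The inclusion $\mathrm{Rel}\to\mathrm{CE}$ factors as
$$\mathrm{Rel}\longrightarrow\mathrm{Car}\hookrightarrow Z\longrightarrow\mathrm{CE},$$
where the last map sets $P_p$ and the polynomial variables to zero. We check that the first and last maps are quasi-isomorphisms. All filtrations below are finite in each total degree.

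For the first map, filter by polynomial degree plus cochain degree. The associated graded differential is $-\sum\varepsilon^a\mathrm i_{e_a}$. A $K_p$-invariant splitting gives
$$C^*(\mathfrak g_p,M)=\Lambda\mathfrak k_p^*\otimes\Lambda(\mathfrak g_p/\mathfrak k_p)^*\otimes M .$$
The Koszul complex $S\mathfrak k_p^*\otimes\Lambda\mathfrak k_p^*$ has cohomology $\mathbb R$. So the associated graded complex has cohomology $\mathrm{Rel}_p(M)$, as required.

For the last map, filter by polynomial weight, giving each element of $P_p$ the weight of its partner in $Q_p$. The associated graded differential is $d$ plus the Koszul differential. Split $C^*(\mathfrak g_p,M)=C^{K_p}\oplus C'$ into its invariant part and the sum of the other isotypic components. The connected group $K_p$ acts trivially on cohomology, so $C'$ is acyclic and contributes nothing. What remains is
$$\Lambda P_p\otimes SQ_p\otimes C^{K_p}\simeq C^{K_p}\simeq C^*(\mathfrak g_p,M).$$

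By Lemma 1 and Theorem B, the map induced by $\Phi$ is therefore the map induced by the inclusion $D_{\rm Car}\subset D_Z$.

### Step 3: the first obstruction

Filter $Z$ by word length in $\Lambda P_\bullet$. The Koszul differential lowers word length. By Lemma 1(b), the graded pieces of $D_Z$ are $D_{\mathrm{Car}\otimes\Lambda^jP_\bullet}$.

Apply Lemma 2 in each internal degree, and use (8). The sum of the cohomologies of these pieces is
$$\begin{aligned}&\big(H^*_\nabla(\mathcal G,\phi)\otimes\Lambda P_{\rm cok}\big)\ \oplus\ \big(H^*(H,W)\otimes\Lambda P_{\rm cok}\otimes\Lambda^{>0}P_{\rm im}\big)\\&\qquad\oplus\ \big(\widehat H^*\otimes\Lambda P_{\rm cok}\otimes S^{>0}U\big),\end{aligned}\tag{9}$$
and $j$ is the word length in $P_{\rm cok}\oplus P_{\rm im}\oplus U$. Thus (9) is the first page of a spectral sequence converging to $H^*_\nabla(\mathfrak g_\bullet,\phi)$, with edge map $\Phi$.

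The part of (9) with $j=1$ is $\Omega^*$. Every term with $j\ge2$ is obtained from a term of $\Omega^*$ by multiplying by generators of positive degree. These terms therefore vanish in degrees $\le N$. The piece with $j=1$ is a subcomplex of $D_Z/D_{\rm Car}$, and the quotient by it has no cohomology in degrees $\le N$. Consequently
$$H^n(D_Z/D_{\rm Car})\cong\Omega^n\qquad(n\le N).$$

By the long exact sequence of the pair, VE($k$) is equivalent to $H^n(D_Z/D_{\rm Car})=0$ for all $n\le k$. This is equivalent to $k<N$. The same long exact sequence gives the five-term sequence of the theorem.

For the last assertion, suppose the real homotopy groups vanish in degrees $\le k$. Then $P_{\rm cok}$ and $P_{\rm im}$ vanish in degrees $\le k$, and $U$ vanishes in degrees $\le k+1$. Since $\widehat H^*$ vanishes below degree $-1$, we get $N>k$.

Conversely, take the trivial representation on $\mathbb R\xrightarrow0\mathbb R$. Then $H^0_\nabla$, $H^0(H,W)$ and $\widehat H^{-1}$ are all nonzero. So $N>k$ forces $P_{\rm cok}$, $P_{\rm im}$ and $P_{\ker}$ to vanish in degrees $\le k$. ∎

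**Example.** Let $G=\mathbb R^3$ and $H=SU(2)$, with the adjoint action and trivial $i$. Let $W=0$, and let $V$ be the space of harmonic polynomials of degree $m$ on $\mathbb R^3$.

Here $\mathcal K=(1\to SU(2))$. The basic complex is $(\Lambda(\mathfrak g^\bullet)^*\otimes V)^{SU(2)}$, with $d=0$. Its cohomology is $(S^l\mathfrak g^*\otimes V)^{SU(2)}$ in degree $2l$ and zero in odd degrees. It is first nonzero in degree $2m$. Since $P_{\rm cok}=\mathbb R$ in degree 3 and $P_{\rm im}=U=0$, we have $N=2m+3$.

Thus VE($2m+2$) holds and VE($2m+3$) fails. The connectivity theorem gives only VE(2).

## 6. Proof of Theorem D

The fundamental groups are finite, so $\mathfrak l$ and $\mathfrak k$ are semisimple. In particular $\mathfrak u=0$, and $\mathfrak k$ lies in a Levi subalgebra $\mathfrak s$.

**A semisimple retract.** Let $\mathrm{pr}:\mathfrak h\to\mathfrak s$ be the projection along the radical. The ideal $\mathrm{pr}(\mu\mathfrak g)$ of $\mathfrak s$ has solvable, hence zero, image in $\mathfrak h/\mu\mathfrak g$. It therefore equals $\mathfrak a$.

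The central extension $\mu^{-1}(\mathfrak a)\to\mathfrak a$ is split by its derived algebra $\mathfrak a'$. This subalgebra is $\mathfrak s$-stable and contains $\mathfrak l=[\mathfrak l,\mathfrak l]$. Hence $(\mathfrak a'\to\mathfrak s)$ is a crossed submodule containing $(\mathfrak l\to\mathfrak k)$. Identifying $\mathfrak a'$ with $\mathfrak a$, the pair $(\mathrm{pr}\circ\mu,\mathrm{pr})$ is a retraction onto it. Its nerve is $\mathfrak s_p=\mathfrak b\oplus\mathfrak a^{p+1}$.

By Weyl's theorem, a compact semisimple subalgebra generates a compact subgroup. Maximality of $K$ therefore implies that $\mathfrak k$ is the sum of its projections to $\mathfrak a$ and $\mathfrak b$. Maximality of $L$ implies that the first projection is $\mathfrak n$. Thus $\mathfrak n=\mathfrak a\cap\mathfrak k$ and $\mathfrak c=\mathfrak b\cap\mathfrak k$.

**Factorization.** By complete reducibility, $R_p(M)=C^*(\mathfrak g_p,\mathfrak s_p;M)$ is a cochain theory. Put $X=H(D_R)$, and note that $Y=H(R_0W)$. Pulling back along the retraction and multiplying gives compatible morphisms
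$$R\otimes C^*(\mathfrak s_\bullet,\mathfrak k_\bullet)\to\mathrm{Rel},\qquad R\otimes C^*(\mathfrak s_\bullet)\to\mathrm{CE}.$$

Both are quasi-isomorphisms. To see this, let $\mathfrak r_p$ be the kernel of the retraction. Then
$$C^*(\mathfrak g_p,M)=C^*\big(\mathfrak s_p,C^*(\mathfrak r_p,M)\big),\qquad R_p(M)=C^*(\mathfrak r_p,M)^{\mathfrak s_p}.$$
The nontrivial isotypic components of $C^*(\mathfrak r_p,M)$ contribute nothing. Indeed, $H^*(\mathfrak s_p;M')$ and $H^*(\mathfrak s_p,\mathfrak k_p;M')$ vanish for every nontrivial irreducible finite-dimensional module $M'$, by the lemmas of Whitehead and Wigner [BW, I.4].

Now write
$$C^*(\mathfrak s_p,\mathfrak k_p)=C^*(\mathfrak b,\mathfrak c)\otimes(\mathbb R\oplus T^+_p),$$
where $T^+_p$ is the positive-degree part of $C^*(\mathfrak a,\mathfrak n)^{\otimes(p+1)}$. It follows that
$$D_{\rm Rel}\simeq C^*(\mathfrak b,\mathfrak c)\otimes\big(D_R\oplus D_{R\otimes T^+}\big).$$

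In each internal degree, $T^+$ has zero cosimplicial cohomology, by the augmentation contraction used in §5. Filtering by this degree and applying Lemma 2 shows that $\widehat D_{R\otimes T^+}$ is acyclic. The connecting map of (2) is therefore a degree-preserving isomorphism
$$Y\otimes H^{>0}(\mathfrak a,\mathfrak n)\xrightarrow{\ \sim\ }H(D_{R\otimes T^+}).$$

The same computation applies to $D_{\rm CE}$, with $\mathfrak c$ and $\mathfrak n$ replaced by $0$. Every map used commutes with the inclusions of relative cochains into absolute cochains. Together with Theorem B, this gives both formulas and the description of $\Phi$.

Finally, $H^*(\mathfrak s,\mathfrak k)\to H^*(\mathfrak s)$ is the tensor product of the corresponding maps for $\mathfrak a$ and $\mathfrak b$. If it is injective, the formulas show that $\Phi$ is injective. For the converse, use the trivial representation on $\mathbb R\xrightarrow0\mathbb R$, for which $X^0$ and $Y^0$ are both nonzero. ∎
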